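\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{mainquestion}[maintheorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZZ}{\mathrm Z}
\newcommand{\aug}[1]{\mathrm I(#1)}
\newcommand{\augNor}[2]{\mathrm I(#1;#2)}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
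\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sEnd}{\underline{\End}}
\newcommand{\tExt}{\widehat{\Ext}}

\title[A normal subgroup correspondence]{The modular isomorphism problem and a normal subgroup correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p$ and let $G$ and $H$ be finite $p$-groups. We prove that every isomorphism $kG\to kH$ induces a bijection between the conjugacy classes of centralizers of elementary abelian subgroups of $G$ and of $H$. This bijection preserves orders and matches the relative augmentation ideals of the normal closures. The ideals of the normal closures of the maximal elementary abelian subgroups are matched as well. In particular $\Omega_1(G)$ and the Thompson subgroup are $k$-canonical, and $kG$ determines $k(G/\Omega_1(G))$. For $p$ odd, every isomorphism matches, term by term, the ideals of two normal series with elementary abelian factors. There is no restriction on the field or on the groups.
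\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be finite $p$-groups and $k$ a field of characteristic $p$. The \emph{modular isomorphism problem} (MIP) is the question whether $kG\cong kH$ forces $G\cong H$; its history is told in \cite{Mar22}. The answer is negative for $p=2$ \cite{GLMdR22} and unknown for odd $p$. Recent progress includes positive answers for groups with short Jennings series \cite{Tuz26}, and reductions that remove direct factors \cite{MSS21,GL22,Sak26}.

A basic difficulty is that one cannot pass to quotients. An augmentation-preserving isomorphism of integral group rings matches the relative augmentation ideals of all normal subgroups \cite[Theorems III.4.17 and III.4.26]{Seh78}. In characteristic $p$ this fails already for the center \cite[Example 2.1]{BK19}. R\"ohl pointed out that the lack of such a correspondence obstructs inductive arguments, and Tuzzolo has recently found a substitute for the last Jennings layer, valid modulo a power of the radical; see the introduction of \cite{Tuz26}. Garc\'ia-Lucas \cite[Question 3.3]{GL22} asks which subgroups are \emph{$k$-canonical}, that is, have a relative augmentation ideal respected by all isomorphisms. The examples he collects and constructs for arbitrary $p$-groups all contain $G'$, because they are found by computing in a commutative quotient of $kG$.

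We establish a correspondence of ideals that is not confined to subgroups containing $G'$. Call an elementary abelian subgroup $E$ of $G$ \emph{closed} if $E=\Omega_1(\ZZ(C_G(E)))$. Every elementary abelian subgroup has the same centralizer as exactly one closed subgroup, and the maximal elementary abelian subgroups are closed. We write $S^G$ for the normal closure of a subgroup $S$, and $\augNor NG$ for the kernel of $kG\to k(G/N)$.

\begin{maintheorem}\label{thmA}
Let $k$ be a field of characteristic $p$, let $G$ and $H$ be finite $p$-groups, and let $\phi:kG\to kH$ be an isomorphism of $k$-algebras. Then $\phi$ induces a bijection $E\mapsto E^*$ between the conjugacy classes of closed elementary abelian subgroups of $G$ and those of $H$, with the following properties.
\begin{enumerate}
\item $|E|=|E^*|$ and $|C_G(E)|=|C_H(E^*)|$.
\item $E_1$ is conjugate to a subgroup of $E_2$ if and only if $E_1^*$ is conjugate to a subgroup of $E_2^*$.
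\item $\phi\big(\augNor{C_G(E)^G}{G}\big)=\augNor{C_H(E^*)^H}{H}$.
\item $E$ is normal if and only if $E^*$ is normal, and then $k(G/C_G(E))\cong k(H/C_H(E^*))$.
\end{enumerate}
\end{maintheorem}

By (2), the bijection restricts to the maximal elementary abelian subgroups. For these we can recover the ideal of the subgroup itself, and even a subalgebra of the quotient.

\begin{maintheorem}\label{thmB}
In Theorem \ref{thmA}, let $E$ be a maximal elementary abelian subgroup of $G$, and let $K$ be an algebraic closure of $k$.
\begin{enumerate}
\item $\phi\big(\augNor{E^G}{G}\big)=\augNor{(E^*)^H}{H}$.
\item The induced isomorphism $K(G/E^G)\to K(H/(E^*)^H)$ maps the image of $KC_G(E)$ onto a conjugate of the image of $KC_H(E^*)$. In particular, if $E$ is normal then $K(C_G(E)/E)\cong K(C_H(E^*)/E^*)$.
\end{enumerate}
\end{maintheorem}

The first part cannot be extended to all closed subgroups (Remarks \ref{remarks}). Let $J(G)$ be the Thompson subgroup, generated by the elementary abelian subgroups of largest order.

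\begin{maincorollary}\label{corC}
For every field $k$ of characteristic $p$, the following subgroups of a finite $p$-group $G$ are $k$-canonical:
\[
\Omega_1(G),\qquad J(G),\qquad \langle C_G(E): E\text{ maximal elementary abelian}\rangle .
\]
If $N$ is any of them, then $kG$ determines the algebra $k(G/N)$ and the factors of the Jennings series of $N$, hence $|N|$ and $d(N)$. Moreover, if $G\mapsto N_G$ is $k$-canonical, then so is $G\mapsto\Omega_1(G:N_G)$.
\end{maincorollary}

The last assertion is the case $t=1$ of the Transfer Lemma \cite[Lemma 3.6(1)]{GL22}, without its hypothesis $G'\subseteq N_G$. For odd primes we can cut every isomorphism into elementary abelian layers.

\begin{maincorollary}\label{corD}
Let $p$ be odd and $\phi:kG\to kH$ an isomorphism. There are series of normal subgroups
\[
1=G_0<G_1<\dots<G_n=G\qquad\text{and}\qquad 1=H_0<H_1<\dots<H_n=H
\]
such that, for $1\le i\le n$, the groups $G_i/G_{i-1}$ and $H_i/H_{i-1}$ are maximal elementary abelian subgroups of $G/G_{i-1}$ and $H/H_{i-1}$, and $\phi(\augNor{G_i}G)=\augNor{H_i}H$. Consequently, a counterexample to MIP over $k$ of least order consists of two extensions of one and the same group by maximal elementary abelian subgroups.
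\end{maincorollary}

We do not decide MIP for odd $p$. Corollary \ref{corD} gives an induction on the order that applies to every group, but we do not solve the extension problem that remains.

The closest earlier result is the consequence of Quillen's stratification \cite{Qui71} that $kG$ determines the number of classes of maximal elementary abelian subgroups of each rank. That argument uses only the cohomology variety. We also use the modules lying over its lines, and the known fact, due to Benson \cite{Ben95}, that these are induced from centralizers. Periodic modules were first applied to MIP, to our knowledge, by Carlson \cite{Car77}, for $2$-groups of maximal class.

The new step is a dimension count. Over each line, one group basis supplies a cyclic module whose stable endomorphism algebra is as large as possible. This forces the other group basis to describe the same module by a two-sided ideal, whose $p$-th power is zero. We do not know how much more of the local structure can be recovered in this way.

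\begin{mainquestion}
In Theorem \ref{thmA}, is $N_G(E)/C_G(E)\cong N_H(E^*)/C_H(E^*)$ for every closed $E$?
\end{mainquestion}

Section \ref{sec:prelim} fixes notation and states the facts on support varieties that we use. In Section \ref{sec:local} we compare two group bases along a line of the cohomology variety. The results above are deduced in Section \ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:prelim}

All groups are finite $p$-groups, except in Remarks \ref{remarks}(2), and $K$ is an algebraically closed field of characteristic $p$. As usual, $d(G)$ is the minimal number of generators of $G$, and $\Omega_1(G)$ is generated by the elements of order $p$. For $N$ normal in $G$, the preimage of $\Omega_1(G/N)$ is denoted by $\Omega_1(G:N)$.

The algebra $kG$ is local, with radical the augmentation ideal $\aug G$. Hence every isomorphism $kG\to kH$ preserves the augmentation. For $S\le G$, the two-sided ideal generated by $\aug S$ is $\augNor{S^G}G$. For normal subgroups,
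\begin{equation}\label{eq:sum}
\augNor{N_1N_2}G=\augNor{N_1}G+\augNor{N_2}G .
\end{equation}
Following \cite{GL22}, a rule assigning to each finite $p$-group $G$ a normal subgroup $N_G$ is \emph{$k$-canonical} if every isomorphism $kG\to kH$ maps $\augNor{N_G}G$ onto $\augNor{N_H}H$.

Modules are finite-dimensional right modules. Induction and restriction are written $\up$ and $\down$. We write $\sHom$ and $\sEnd$ for homomorphisms modulo those that factor through a projective module, and $\tExt^i$ for Tate cohomology. Thus $\tExt^0=\sHom$ and $\tExt^1=\Ext^1$. Projective $KG$-modules are free. By Green's theorem \cite{Gre59}, a $KG$-module induced from an indecomposable module of a subgroup is indecomposable.

Let $V_G$ be the maximal ideal spectrum of $\Ext^*_{KG}(K,K)$, taking only even degrees if $p$ is odd. For a module $M$, let $V_G(M)\subseteq V_G$ be the support of $\Ext^*_{KG}(K,M)$ under the Yoneda action. For $p$-groups this is the usual support variety. By their definition, \emph{$V_G$ and $V_G(M)$ depend only on the algebra $KG$ and the module $M$}. A \emph{line} is an irreducible closed homogeneous subvariety of dimension one. We use the following facts, all of which can be found in \cite[Chapter 5]{Ben91}.

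\begin{itemize}
\item[(V1)] $M$ is projective if and only if $V_G(M)\subseteq\{0\}$. The variety of a direct sum is the union of the varieties. In a short exact sequence, each variety lies in the union of the other two. If $V_G(M)\cap V_G(M')\subseteq\{0\}$, then $\tExt^i_{KG}(M,M')=0$ for all $i$.

\item[(V2)] \cite{AS82} For $S\le G$, the map $\res:V_S\to V_G$ is finite and homogeneous, and only $0$ is mapped to $0$. Moreover $V_S(M\down_S)=\res^{-1}V_G(M)$ and $V_G(Y\up^G)=\res V_S(Y)$.

\item[(V3)] \cite{Car84} If $V_G(M)=W_0\cup W_1$, with $W_0,W_1$ closed, homogeneous and meeting only in $0$, then $M=M_0\oplus M_1$ with $V_G(M_i)\subseteq W_i$.

\item[(V4)] \cite{Qui71} For $E$ elementary abelian, $V_E=E\otimes_{\F_p}K$. Let $V_E^+$ be the complement in $V_E$ of the subspaces $V_F$ with $F<E$. Every point of $V_G$ is the image of a point of some $V_E^+$. Points $u\in V_E^+$ and $v\in V_F^+$ have the same image if and only if $E^g=F$ and $u^g=v$ for some $g\in G$.

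\item[(V5)] \cite{Car83,AS82} Let $e_1,\dots,e_r$ be a basis of $E$, let $0\ne\lambda\in K^r$, and put $\alpha_\lambda=\sum_i\lambda_i(e_i-1)$. Then $K[\alpha_\lambda]\cong K[t]/(t^p)$, and $KE$ is free over it. The variety $V_E(KE/\alpha_\lambda KE)$ is the line through $\sum_ie_i\otimes\lambda_i^q$, where $q=1$ if $p=2$ and $q=p$ otherwise.
\end{itemize}

Let $V_{G,E}$ and $V_{G,E}^+$ be the images of $V_E$ and $V_E^+$ in $V_G$. By (V2) and (V4), the set $V_{G,E}$ is closed and irreducible, its dimension is the rank of $E$, and $V_{G,E}^+$ is open and dense in it. Also $V_{G,F}\subseteq V_{G,E}$ if and only if $F$ is conjugate to a subgroup of $E$.

We say that $E$ \emph{carries} a line $\ell\subseteq V_G$ if $\ell\setminus\{0\}\subseteq V_{G,E}^+$. Each line is carried by exactly one conjugacy class of elementary abelian subgroups.

\section{Two group bases along a line}\label{sec:local}

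The first lemma is the case of $p$-groups of Benson's equivalence \cite{Ben95}; see also \cite[Theorem 5.1]{CR13}. We include a proof of the form we need.

\begin{lemma}\label{lem:induction}
Let $E\le G$ carry the line $\ell\subseteq V_G$, and let $\ell_E\subseteq V_E$ be a line mapping onto $\ell$. Put $N=C_G(E)$, and let $\ell_N$ be the image of $\ell_E$ in $V_N$.
\begin{enumerate}
\item If $Y$ and $Y'$ are $KN$-modules with varieties contained in $\ell_N$, then induction gives isomorphisms
\[
\tExt^i_{KN}(Y,Y')\longrightarrow\tExt^i_{KG}(Y\up^G,Y'\up^G)\qquad(i\in\Z).
\]
\item If $X$ is an indecomposable $KG$-module with $V_G(X)=\ell$, then $X\cong Y\up^G$ for a $KN$-module $Y$ with $V_N(Y)=\ell_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Frobenius reciprocity and the Mackey formula, the right-hand side is the direct sum of the groups $\tExt^i_{K(N\cap N^g)}(Y,Y'^g)$, where $g$ runs over representatives of the $(N,N)$-double cosets. Induction is the inclusion of the summand for $g=1$. By (V1), it suffices to show that for $g\notin N$ the restrictions of $Y$ and $Y'^g$ to $S=N\cap N^g$ have varieties meeting at most in $0$.

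Suppose that they share a non-zero point. It is the image of some $u\in V_F^+$ with $F\le S$. By (V2), the image of $u$ in $V_N$ is a non-zero point of $\ell_N$. Now $\ell_E\setminus\{0\}\subseteq V_E^+$ and $E$ is central in $N$, so (V4), applied to $N$, gives $F=E$ and $u\in\ell_E$. The same argument in $N^g$ gives $F=E^g$ and $u\in\ell_E^g$. Hence $g$ normalizes $E$ and stabilizes $\ell_E$. Being a $p$-element, it fixes $\ell_E$ pointwise. Thus $u\in C_E(g)\otimes K$, and $u\in V_E^+$ forces $C_E(g)=E$. This contradicts $g\notin N$.

(2) Let $M$ be any $KG$-module with $V_G(M)\subseteq\ell$. The preimage of $\ell$ in $V_N$ is a finite union of lines, one of which is $\ell_N$. By (V2) and (V3) we can write
\[
M\down_N=M_0\oplus M_1,\qquad V_N(M_0)\subseteq\ell_N,\quad V_N(M_1)\cap\ell_N\subseteq\{0\},
\]
and $M_0$ is projective only if $M$ is. For every $Y$ with $V_N(Y)\subseteq\ell_N$, reciprocity and (V1) give
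\begin{equation}\label{eq:adj}
\tExt^i_{KG}(Y\up^G,M)\cong\tExt^i_{KN}(Y,M_0).
\end{equation}
Decompose $X\down_N=X_0\oplus X_1$ in this way, and let $f:X_0\up^G\to X$ be adjoint to the inclusion of $X_0$. The composite
\[
\tExt^i_{KN}(Y,X_0)\longrightarrow\tExt^i_{KG}(Y\up^G,X_0\up^G)\xrightarrow{\ f_*\ }\tExt^i_{KG}(Y\up^G,X)
\]
is the inverse of \eqref{eq:adj}, and its first map is bijective by (1). So $f_*$ is bijective for all $i$ and all such $Y$.

Let $M$ be the cone of $f$ in the stable category. Then $V_G(M)\subseteq\ell$ and $\tExt^*_{KG}(Y\up^G,M)=0$. Taking $Y=M_0$ in \eqref{eq:adj} shows that $M_0$, and hence $M$, is projective. Therefore $X_0\up^G$ is the direct sum of $X$ and a projective module. So $X$ is a summand of $Y\up^G$ for some indecomposable summand $Y$ of $X_0$, and Green's theorem gives $X\cong Y\up^G$. As $Y$ is not projective, $V_N(Y)=\ell_N$.
\end{proof}

Now let $G$ and $H$ be two group bases of one algebra $A=KG=KH$. We write $V$ for $V_G=V_H$, and $V(M)$ for the variety of an $A$-module $M$.

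\begin{proposition}\label{prop:local}
Let $\ell\subseteq V$ be a line, carried by $E\le G$ and by $F\le H$. Put $N=C_G(E)$ and $L=C_H(F)$. Let $\alpha\in KF$ be an element as in {\rm(V5)} such that $V_F(KF/\alpha KF)$ maps onto $\ell$. Then $|N|=|L|$, and there is a two-sided ideal $\fa$ of $KN$ such that:
\begin{enumerate}
\item $KN/\fa\cong KL/\alpha KL$ as algebras;
\item $\fa^p=0$;
\item $A\fa A=A\alpha A$;
\item the images of $KN$ and $KL$ in $A/A\alpha A$ are conjugate by a unit.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the module
\[
X=A/\alpha A\cong(KL/\alpha KL)\up^H .
\]
It is cyclic, hence indecomposable. It has dimension $|H|/p$, and $V(X)=\ell$ by (V2). We compute $\sEnd_A(X)$ in the two bases.

\emph{The basis $H$.} The element $\alpha$ is central in $KL$, and $KL$ is free over $K[\alpha]$. So every homomorphism $KL/\alpha KL\to KL$ has its image in $\alpha^{p-1}KL\subseteq\alpha KL$. Hence no non-zero endomorphism of $KL/\alpha KL$ factors through a projective module. By Lemma \ref{lem:induction}(1), applied to $H$,
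\begin{equation}\label{eq:Hside}
\sEnd_A(X)\cong KL/\alpha KL .
\end{equation}

\emph{The basis $G$.} By Lemma \ref{lem:induction}(2), $X\cong Y\up^G$ with $V_N(Y)=\ell_N$. Then $\dim Y=|N|/p$. Moreover $\Hom_{KN}(Y,K)\cong\Hom_A(X,K)$ has dimension one, so $Y$ is cyclic. Write $Y=KN/\fa$ with $\fa$ a right ideal. An endomorphism of $Y$ is determined by its value at $1+\fa$. Together with \eqref{eq:Hside} and Lemma \ref{lem:induction}(1), this gives
\begin{equation}\label{eq:count}
\frac{|L|}{p}=\dim\sEnd_{KN}(Y)\le\dim\End_{KN}(Y)\le\dim Y=\frac{|N|}{p}.
\end{equation}

By (V5) there is also an element of $KE$ whose line maps onto $\ell$. So we may exchange the roles of $G$ and $H$, and obtain $|N|\le|L|$. Thus $|N|=|L|$, and both inequalities in \eqref{eq:count} are equalities.

The second equality says that for each $b\in KN$ some endomorphism sends $1+\fa$ to $b+\fa$. That is, $b\fa\subseteq\fa$, so $\fa$ is two-sided and $\End_{KN}(Y)\cong KN/\fa$. The first equality says that
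\begin{equation}\label{eq:noproj}
\text{no non-zero endomorphism of $Y$ factors through a projective module.}
\end{equation}
We obtain an isomorphism of algebras
\[
\theta:KN/\fa\longrightarrow\sEnd_A(X)\longrightarrow KL/\alpha KL,
\]
which proves (1).

(2) Put $X_i=A/\alpha^iA$ for $1\le i\le p$. As $A$ is free over $K[\alpha]$, there are exact sequences
\begin{equation}\label{eq:tower}
0\to X\to X_{i+1}\to X_i\to0\qquad(1\le i<p),
\end{equation}
and $X_p=A$. We construct $KN$-modules $Y_i$ with $Y_i\up^G\cong X_i$, each having a filtration with $i$ factors isomorphic to $Y$. Take $Y_1=Y$. Given $Y_i$, its variety lies in $\ell_N$ by (V1). So Lemma \ref{lem:induction}(1), in degree one, shows that \eqref{eq:tower} is induced from an extension $0\to Y\to Y_{i+1}\to Y_i\to0$.

Since $Y\fa=0$, we have $Y_p\fa^p=0$. On the other hand, $Y_p$ is a non-zero summand of $Y_p\up^G\down_N\cong A\down_N$. So it is free, hence faithful, and $\fa^p=0$.

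(3) We have $A/\alpha A\cong X\cong A/\fa A$. A two-sided ideal $J$ of $A$ satisfies $\dim X/XJ=\dim A/J$ if and only if it contains $\alpha$, and also if and only if it contains $\fa$. Hence $\alpha$ and $\fa$ generate the same two-sided ideal.

(4) Put $\bar A=A/A\alpha A$, and let $U$ be an $\bar A$-module. By (3), $U\fa=0$. So evaluation at $1+\fa$ identifies $\Hom_{KN}(Y,U)$ with $U$. By \eqref{eq:noproj}, every homomorphism $Y\to KN$ has its image in $\fa$, while every homomorphism $KN\to U$ kills $\fa$. So no non-zero map $Y\to U$ factors through a projective module, and
\[
\sHom_A(X,U)\cong\sHom_{KN}(Y,U)\cong U .
\]
These isomorphisms are natural in $U$. Under them, precomposition with the element of $\sEnd_A(X)$ given by $b+\fa$ becomes right multiplication by $b$.

The same holds with $KL$ and $\alpha KL$ in place of $KN$ and $\fa$. Comparing the two descriptions gives linear bijections $\eta_U:U\to U$, natural in $U$, such that
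\[
\eta_U(xb)=\eta_U(x)\,\theta(b+\fa)\qquad(x\in U,\ b\in KN).
\]
By naturality, $\eta_{\bar A}$ commutes with left multiplications. It is therefore right multiplication by a unit $u$ of $\bar A$. Taking $x=1$, we find that $u^{-1}bu$ is the image of $\theta(b+\fa)$ in $\bar A$. This proves (4).
\end{proof}

When $E$ is maximal, property (2) is enough to locate $\fa$. The proof uses the classical formula for the identity coefficient of a $p$-th power, which also underlies \cite{Kul81}.

\begin{lemma}\label{lem:nil}
Let $N$ be a group whose elements of order dividing $p$ form a subgroup $E$. Then every ideal $\fa$ of $KN$ with $\fa^p=0$ is contained in $\augNor EN$.
\end{lemma}

\begin{proof}
Let $x=\sum_gx_gg\in KN$. The coefficient of $1$ in $x^p$ is the sum of $x_{g_1}\cdots x_{g_p}$ over the $p$-tuples with $g_1\cdots g_p=1$. Cyclic rotation permutes these tuples and does not change the summand. Only the constant tuples contribute modulo $p$, so this coefficient is
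\[
\sum_{g^p=1}x_g^p=\Big(\sum_{e\in E}x_e\Big)^p .
\]
If $x\in\fa$ and $g\in N$, then $(xg^{-1})^p=0$. So the coefficients of $x$ on the coset $Eg$ sum to zero. Thus $x$ maps to $0$ in $K(N/E)$.
\end{proof}

\section{The correspondence}\label{sec:proofs}

Let $\phi:kG\to kH$ be an isomorphism. We may assume $G\ne1$. Let $K$ be an algebraic closure of $k$. Two subspaces of $kH$ are equal if their $K$-spans are equal, so it suffices to prove the equalities of ideals over $K$. We use $\phi$ to identify $KG$ and $KH$ with one algebra $A$, with variety $V$.

\subsection{Proof of Theorem \ref{thmA}}

For a line $\ell\subseteq V$ carried by $E\le G$, put $c(\ell)=|C_G(E)|$. By Proposition \ref{prop:local}, the basis $H$ defines the same function $c$. For $1\le m\le|G|$, let $W_m$ be the union of the lines with $c(\ell)\ge m$. A line in $V_{G,E}$ is carried by a subgroup of $E$, whose centralizer contains $C_G(E)$. Hence
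\[
W_m=\bigcup_{|C_G(E)|\ge m}V_{G,E}.
\]
The irreducible components of $W_m$ are thus the sets $V_{G,E}$ with $E$ maximal among the elementary abelian subgroups satisfying $|C_G(E)|\ge m$.

Such an $E$ is closed, because it lies in $\Omega_1(\ZZ(C_G(E)))$, which has the same centralizer. Conversely, let $E$ be closed and $m=|C_G(E)|$. If $E\le E_1$ with $E_1$ elementary abelian and $|C_G(E_1)|\ge m$, then $C_G(E_1)=C_G(E)$. So $E_1\le\Omega_1(\ZZ(C_G(E)))=E$. Therefore, as $m$ varies, the components of the $W_m$ are exactly the sets $V_{G,E}$ with $E$ closed.

The same description holds for $H$. Hence the equation
\[
V_{G,E}=V_{H,E^*}
\]
defines a bijection $E\mapsto E^*$ between the conjugacy classes of closed subgroups. Comparing dimensions gives $|E|=|E^*|$, and comparing inclusions gives (2).

The set
\begin{equation}\label{eq:open}
O_E=V_{G,E}^+\cap V_{H,E^*}^+
\end{equation}
is open and dense in $V_{G,E}$. A line through one of its points is carried by both $E$ and $E^*$. Apply Proposition \ref{prop:local} to such a line, with $N=C_G(E)$ and $L=C_H(E^*)$. We get $|N|=|L|$, which completes the proof of (1).

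The images of $KN$ and $KL$ in $A/A\alpha A$ are conjugate local algebras. Their radicals are the images of $\aug N$ and $\aug L$, so these generate the same ideal of $A/A\alpha A$. Thus
\[
\augNor{N^G}G+A\alpha A=\augNor{L^H}H+A\alpha A .
\]
Now $\alpha\in\aug L$, and $A\alpha A=A\fa A$ with $\fa\subseteq\aug N$. So the summand $A\alpha A$ is redundant on both sides, which proves (3).

Taking codimensions in (3) gives $|N^G|=|L^H|$. Since $|N|=|L|$, the subgroup $N$ is normal if and only if $L$ is. A closed subgroup is characteristic in its centralizer, so it is normal if and only if its centralizer is. Together with (3), this proves (4).\qed

\subsection{Proof of Theorem \ref{thmB}}

Let $E$ be maximal elementary abelian. Then so is $F=E^*$, by Theorem \ref{thmA}(2). Put $N=C_G(E)$. An element of order $p$ in $N$ generates with $E$ an elementary abelian group, so it lies in $E$. Thus Lemma \ref{lem:nil} applies to $N$.

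Fix a basis $f_1,\dots,f_r$ of $F$, and put $\alpha_\lambda=\sum_i\lambda_i(f_i-1)$. The map
\[
K^r\longrightarrow V_{H,F},\qquad\lambda\longmapsto\res\Big(\sum_if_i\otimes\lambda_i^q\Big),
\]
with $q$ as in (V5), is continuous and surjective. So the preimage $\Lambda$ of the set $O_E$ in \eqref{eq:open} is a non-empty open subset of $K^r$, and it spans $K^r$.

For $\lambda\in\Lambda$, Proposition \ref{prop:local} applies to $E$, $F$ and $\alpha_\lambda$. It gives an ideal $\fa_\lambda$ of $KN$ with $\fa_\lambda^p=0$ and $A\alpha_\lambda A=A\fa_\lambda A$. By Lemma \ref{lem:nil},
\[
\alpha_\lambda\in A\,\augNor EN\,A=\augNor{E^G}G\qquad\text{for all }\lambda\in\Lambda .
\]
Since $\Lambda$ spans $K^r$, each $f_i-1$ lies in $\augNor{E^G}G$. Hence $\augNor{F^H}H\subseteq\augNor{E^G}G$. The reverse inclusion follows by symmetry, and (1) is proved.

For any $\lambda\in\Lambda$, the algebra $A/\augNor{E^G}G$ is a quotient of $A/A\alpha_\lambda A$. So the first assertion of (2) follows from Proposition \ref{prop:local}(4). If $E$ is normal, then so is $F$, and the two images are $K(C_G(E)/E)$ and $K(C_H(F)/F)$.\qed

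\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{corC}]
Every element of order $p$ lies in a maximal elementary abelian subgroup. So $\Omega_1(G)$ is the product of the subgroups $E^G$, with $E$ maximal. Likewise $J(G)$ is the product of the $E^G$ with $|E|$ largest, and the third subgroup is the product of the $C_G(E)^G$ with $E$ maximal. The bijection $E\mapsto E^*$ preserves maximality and order. By \eqref{eq:sum} and Theorems \ref{thmA} and \ref{thmB}, all three subgroups are $k$-canonical.

If $N$ is one of them, the ideal $\augNor NG$ determines $k(G/N)$. Its powers are $\aug N^ikG$, of dimension $|G:N|\dim\aug N^i$. They therefore determine the Jennings factors of $N$; see \cite[Lemma 3.2(1)]{GL22}.

Finally, let $G\mapsto N_G$ be $k$-canonical. Then $\phi$ induces an isomorphism $k(G/N_G)\to k(H/N_H)$, which matches the ideals of $\Omega_1(G/N_G)$ and $\Omega_1(H/N_H)$. Their preimages are $\augNor{\Omega_1(G:N_G)}G$ and $\augNor{\Omega_1(H:N_H)}H$.
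\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Assume $G\ne1$, and let $G_1$ be maximal among the normal elementary abelian subgroups of $G$. As $p$ is odd, a theorem of Alperin \cite{Alp64} gives $\Omega_1(C_G(G_1))=G_1$. So $G_1$ is a maximal elementary abelian subgroup.

By Theorem \ref{thmA}, $H_1=G_1^*$ is a maximal elementary abelian subgroup of $H$ and is normal. By Theorem \ref{thmB}, $\phi(\augNor{G_1}G)=\augNor{H_1}H$. Apply induction to the induced isomorphism $k(G/G_1)\to k(H/H_1)$ and take preimages. If $G$ and $H$ form a counterexample of least order, then $G/G_1\cong H/H_1$.
\end{proof}

\begin{remarks}\label{remarks}\rm
(1) Maximality cannot be dropped from Theorem \ref{thmB}(1). In \cite[Example 2.1]{BK19}, $G$ has order $81$ and maximal class, and an automorphism of $\F_3G$ moves $\augNor{\ZZ(G)}G$. Here $\ZZ(G)$ has order $3$ and is the smallest closed subgroup of $G$. So $\ZZ(G)^*=\ZZ(G)$, although its ideal is not preserved.

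(2) The quotient $G/\Omega_1(G)$ in Corollary \ref{corC} can be any finite $p$-group $P$. Write $P=\mathcal F/R$ with $\mathcal F$ free of finite rank, and put $G=\mathcal F/R'R^p$. Let $x\in\mathcal F\setminus R$ with $x^p\in R$. The group $\langle x\rangle R$ is free, so its homomorphism onto $\Z/p\Z$ with kernel $R$ lifts to $\Z/p^2\Z$. The lift kills $R'R^p$ but not $x^p$. Hence $\Omega_1(G)=R/R'R^p$ and $G/\Omega_1(G)\cong P$. In particular, $\Omega_1(G)$ does not contain $G'$ when $P$ is non-abelian.
\end{remarks}

\end{document}
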